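\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathsf E}
\newcommand{\Pb}{\mathsf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Long time relaxation in the Sherrington-Kirkpatrick Ising spin glass at $T_g$:
the exact tail of the scaling function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite size scaling function $F(t)$ of the equilibrium autocorrelation in the
critical Sherrington-Kirkpatrick model has been fitted by a stretched exponential with
exponent $1/3$. Starting from the recently constructed scaling limit of the heat bath
dynamics, we prove that its asymptotic form is $F(t)\sim K/(t^{2}\ln t)$, for Gaussian
and for bimodal couplings, and we give a formula for $K$. We also obtain the exact
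asymptotics of every disorder moment. Almost every individual sample relaxes
exponentially. The algebraic tail comes from rare samples whose coupling matrix has an
isolated top eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

The Sherrington-Kirkpatrick (SK) model \cite{SK} has $N$ Ising spins with energy
$-N^{-1/2}\sum_{i<j}J_{ij}S_iS_j$. The $J_{ij}$ are independent, and either standard
Gaussian or $\pm1$ with equal probability. The model orders at $T_g=1$. Let each spin
receive heat bath updates at rate one, and let
$q_J(t)=N^{-1}\sum_i\langle S_i(0)S_i(t)\rangle$ be the equilibrium autocorrelation of
the sample $J$. For infinite $N$, mean field theory predicts a $t^{-1/2}$ decay at $T_g$
\cite{KS,SZ,Szamel}.

Billoire and Campbell \cite{BC} simulated sizes up to $N=2048$. At $T_g$ their disorder
averaged data collapse as $N^{1/3}q(N^{2/3}t)\approx F(t)$. They fitted the long time
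part of $F$ by a stretched exponential with exponent $1/3$, and read this as evidence
for a percolation transition in phase space. They also fitted stretched exponentials
above $T_g$.

Rigorous results came in 2026. Above $T_g$ the Gaussian model has a spectral gap of
order one with high probability \cite{gap}, so the decay is ultimately exponential. At
$T_g$ the statics are governed by the spectral edge of the Gaussian orthogonal ensemble
(GOE) \cite{DH}, and the mixing time is $N^{2/3+o(1)}$ \cite{mixing}. The closest work
to ours is Ref.~\cite{FUA}. It shows that for both coupling laws
\begin{equation}
N^{1/3}q_J(N^{2/3}t)\ \Longrightarrow\ A(c_*t)
\label{limit}
\end{equation}
in distribution, locally uniformly in $t>0$. Here $c_*>0$ is a constant and $A$ is a
random function, whose definition is recalled below. That theorem states that
$A(t)\to0$, but it gives no rate and leaves the proposed form of $F$ open.

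We determine this form. Write $\EE$ and $\PP$ for the disorder average and probability,
and let $\sim$ mean that the ratio tends to one. The scaling function is
\begin{equation}
F(t)=\EE A(c_*t)=\lim_{B\to\infty}\lim_{N\to\infty}
\EE\min\{B,\ N^{1/3}q_J(N^{2/3}t)\}.
\label{Fdef}
\end{equation}

\begin{theorem}\label{T1}
The constant $\kappa$ defined in Eq.~\eqref{kappa} is positive and finite. As
$t\to\infty$,
\begin{equation}
F(t)\sim\frac{\pi\kappa}{12c_*^2}\,\frac1{t^2\ln t}.
\label{main}
\end{equation}
More generally, for every $p>0$ and every $0<r<1$,
\begin{align}
\EE\,A(t)^p&\sim\frac{\pi\kappa}{4p^2}\,\frac{(3\ln t)^{(p-4)/3}}{t^2},
\label{moments}\\
\PP\big(A(t)>r(3\ln t)^{1/3}\big)&\sim\frac{\pi\kappa}{8}\,
\frac{(\ln r)^2}{t^2(3\ln t)^{4/3}} .
\label{prob}
\end{align}
\end{theorem}

\begin{theorem}\label{T2}
Almost surely $\ln A(t)\sim-t/\tau$ for some $0<\tau<\infty$. The moment $\EE\tau^p$ is
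finite for $0<p<2$ and infinite for $p>2$.
\end{theorem}

By Fatou's lemma, $F$ is a lower bound for the large $N$ mean taken without the cutoff
$B$. A stretched exponential tail, with any exponent, is therefore excluded for that
mean too. The lower bound also extends to other update rules, and its proof does not use
the dynamical limit \eqref{limit}.

\begin{theorem}\label{T3}
Take Gaussian couplings at $T_g$, and any continuous time single spin flip dynamics with
detailed balance and flip rates at most one, for example Metropolis. Then
\[
\liminf_{t\to\infty}\ t^2\ln t\ \liminf_{N\to\infty}N^{1/3}\,\EE q_J(N^{2/3}t)
\ \ge\ \pi\kappa/48 .
\]
\end{theorem}

\section{An isolated eigenvalue}

We begin with a heuristic picture, which the proofs do not use. Suppose that the top
eigenvalue of $J/\sqrt N$ lies a distance $sN^{-2/3}$ above the others, with $s\gg1$.
Let $N^{1/3}y$ be the projection of the spins on its eigenvector. The total spin length
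is fixed, so the other modes must give up a weight $y^2$. They do this by shifting their
Lagrange multiplier to the value $b$ with $\sqrt b=y^2$. The force on $y$ is then
$(s-b)y$, which corresponds to the Landau free energy
\[
-sy^2/2+y^6/6 .
\]
The sample acts like a small ferromagnet, with wells at $y^2=\sqrt s$ and reversal time
about $\exp(s^{3/2}/3)$. Its probability is about $\exp(-2s^{3/2}/3)$, the inverse square
of that time. This suggests the exponent $2$.

The logarithm and the constant require the exact prefactors of both exponentials, and
these depend on all the other eigenvalues. We shall find that the same random function
$\Phi(s)$ controls both, so that it cancels.

\section{The SK scaling limit}

Let $\lambda_0>\lambda_1>\cdots$ be the eigenvalues of a GOE matrix with off-diagonal
variance $1/N$. The points $g_{a,N}=N^{2/3}(2-\lambda_a)$ converge in law to the edge
process $g_0<g_1<\cdots$ \cite{RRV}. We separate the top spacing from the rest of the
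spectrum by setting
\[
s=g_1-g_0,\qquad \omega=(g_a)_{a\ge1},\qquad e_a=g_a-g_1,\qquad
l_a(b)=\frac1{e_a+b}.
\]
Thus $e_0=-s$ and $e_1=0$. For $b>0$ let
\begin{equation}
d(b)=\lim_{L\to\infty}\Big\{\sqrt L-\sum_{a\ge1}\big[l_a(b)-l_a(L)\big]\Big\}.
\label{d}
\end{equation}
This depends only on $\omega$. Since $d'=\sum_{a\ge1}l_a^2$, both $d(b)$ and $d(b)+1/b$
are increasing.

We use the following results of Ref.~\cite{FUA} (Theorem 1.1, Lemma 2.1, Propositions
2.3 and 5.1, and Corollary 3.3), whose static part builds on Ref.~\cite{DH}. Our indices
are shifted by one, and our $b$ by $g_1$.

(i) For $b>s$ take independent Gaussian variables $x_a$, $a\ge0$, with mean zero and
variances $l_a(b)$. Each sum $\sum_{a>m}(x_a^2-l_a)$ has a bounded, continuous, strictly
positive density $q_m$. Let $\Pi$ be the law of $(x_a)$ conditioned on
$\sum_{a\ge0}(x_a^2-l_a)=d(b)-l_0$. This means that $(x_0,\dots,x_m)$ has density
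proportional to
\begin{equation}
q_m\Big(d(b)-l_0-\sum_{a\le m}(x_a^2-l_a)\Big)\prod_{a\le m}e^{-x_a^2/2l_a}.
\label{cyl}
\end{equation}
The measure $\Pi$ does not depend on $b$.

(ii) A \emph{test function} is a smooth, compactly supported function of finitely many
coordinates. The form $\cE(\psi)=\Pi[|\nabla\psi|^2]$ on test functions is closable. If
$H$ is the operator of its closure, then Eq.~\eqref{limit} holds with
\[
A(t)=\sum_{a\ge0}A_a(t),\qquad A_a(t)=\Pi[x_a\,e^{-tH}x_a].
\]

(iii) Let $b_N=1+(-g_{0,N})_+$ and $b=g_1+1+(-g_0)_+$. Jointly with the points,
$N^{1/3}-\sum_{a\ge0}(g_{a,N}+b_N)^{-1}$ converges in law to $d(b)-l_0(b)$. Moreover
$g_{a,N}\ge a^{2/3}/C_N$ for $a>K_N$, where $C_N$ and $K_N$ are tight.

(iv) For Gaussian couplings, add an independent diagonal to $J/\sqrt N$ so that it
becomes a GOE matrix, and let $\mathbf v$ be its top unit eigenvector. The Gibbs law of
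$N^{-1/3}\mathbf v\cdot S$ and its moments converge, jointly with the points, to those
of $x_0$ under $\Pi$. We need this only for Theorem~\ref{T3}.

From now on $y=x_0$ and $x=(x_a)_{a\ge1}$, and $\|\cdot\|$ is the norm of $L^2(\Pi)$.
The semigroup $e^{-tH}$ is Markov and commutes with each reflection $x_a\to-x_a$. Test
functions odd in $x_a$ are thus a core for the form on functions odd in $x_a$. The letter
$C$ denotes absolute constants, and $C_k$ denotes constants depending only on $k$.

\section{The top spacing}

\begin{lemma}\label{L1}
There is a function $\Lambda(\omega)\ge1$, with all moments finite, such that
\begin{equation}
e_2\le\Lambda,\qquad \sum_{a\ge1}l_a(1)^2\le\Lambda,\qquad
|d(b)-\sqrt b|\le\Lambda\quad(b\ge1).
\label{Lambda}
\end{equation}
Given $\omega$, the spacing $s$ has the probability density $\Phi$ on $(0,\infty)$
determined by $\Phi'/\Phi=-d$.
\end{lemma}

\begin{proof}
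Let $n(E)=\#\{a\ge0:g_a\le E\}$ and $\bar n(E)=2E^{3/2}/3\pi$. Every second point in the
superposition of two independent GOE edge processes forms the determinantal Airy process
\cite{FR}. Its counting function $n_2$ therefore satisfies $|n+n'-2n_2|\le1$, where $n'$
is an independent copy of $n$. The variable $n_2(E)$ is distributed as a sum of
independent Bernoulli variables \cite{HKPV}, with mean $\bar n(E)+O(1)$ \cite{Sosh}. By
Jensen's inequality in $n'$, the $L^k$ norm of $n(E)-\bar n(E)$ is at most
$C_k(1+E)^{3/4}$ for $E\ge0$.

A sum over integer $E$ and monotonicity show that
$\sup_{E\ge0}|n-\bar n|/(1+E)^{7/8}$ has all moments. So does $g_1$: its upper tail is
controlled by this bound, and its lower tail by the Tracy-Widom tail of $g_0$
\cite{RRV}. Let $\tilde n(E)=n(E+g_1)-1$, which counts the $e_a\le E$ with $a\ge1$. Then
\[
\Lambda_0(\omega)=1+\sup_{E\ge0}\frac{|\tilde n(E)-\bar n(E)|}{(1+E)^{7/8}}
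\]
has all moments. Integration by parts in Eq.~\eqref{d} gives
\[
d(b)=\sqrt b-\int_0^\infty\frac{\tilde n(E)-\bar n(E)}{(E+b)^2}\,dE .
\]
Hence Eq.~\eqref{Lambda} holds with $\Lambda=C\Lambda_0^2$.

At finite $N$ the eigenvalue density is proportional to
$\prod_{a<k}|\lambda_a-\lambda_k|\exp(-N\sum_a\lambda_a^2/4)$. Given
$(\lambda_a)_{a\ge1}$, the scaled top spacing thus has a density $\Phi_N$ with
\[
d_N(b):=-\frac{\Phi_N'(b)}{\Phi_N(b)}
=N^{1/3}-\sum_{a\ge1}\frac1{g_{a,N}-g_{1,N}+b}+\frac{b-g_{1,N}}{2N^{1/3}} .
\]
Take a Skorokhod representation of (iii) along a subsequence. The first part of (iii)
gives the convergence of $d_N$ at one point, and the second gives the convergence of its
increments. So $d_N\to d$ locally uniformly on $(0,\infty)$. Each $d_N$ is increasing and
$d$ is eventually positive, so the functions $\Phi_N/\Phi_N(1)$ have a common integrable
bound for large $N$. Therefore $\Phi_N\to\Phi$ in $L^1$. Testing against bounded
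continuous functions of $(s,g_1,\dots,g_m)$ identifies the conditional law.
\end{proof}

Define the barrier height $U(s)=\frac12\int_0^s d(b)_+\,db$, so that
$\Phi(s)=e^{-2U(s)}\max_{c\le s}\Phi(c)$. We have
\begin{equation}
2U(s)\ge(s-4\Lambda^2)_+,\qquad
\frac1{5\Lambda^2}\le\max\Phi\le C\Lambda,\qquad
\int_0^s\sqrt{\Phi(c)}\Big(1+\frac1c\Big)dc\le C\Lambda^3\max_{c\le s}\sqrt{\Phi(c)} .
\label{Phi}
\end{equation}
The first bound holds because $d\ge1$ beyond $4\Lambda^2$. With $\int\Phi=1$ it gives
the lower bound on $\max\Phi$. The maximum is attained in $(0,\Lambda^2]$, and
$d\le3\Lambda$ on $(0,\Lambda^2+1]$, which gives the upper bound. For the last bound,
note that
\begin{equation}
d(b)\le3\Lambda-1/b\qquad(b\le1).
\label{smallb}
\end{equation}
Hence $\Phi(c)\le e^3\Phi(c_1)\,c/c_1$ for $c\le c_1=\min(s,1/\Lambda)$. On the rest of
the range use $1+1/c\le2\Lambda$ and the first bound.

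The same function $\Phi$ appears in the thermal measure. For $b>0$, let $\gamma_b$ be the
law of
\[
x(b)=\big(\xi_a\sqrt{l_a(b)}\big)_{a\ge1},
\]
where the $\xi_a$ are independent standard Gaussian variables. We write $\E$ and $\Pb$
for averages and probabilities over $\xi$. Put
\[
u(x)=d(b)-\sum_{a\ge1}\big(x_a^2-l_a(b)\big),\qquad
M_c(x)=\sum_{a\ge1}l_a(c)\,x_a^2,\qquad u_b=u(x(b)).
\]
The function $u$ does not depend on $b$, and the constraint in (i) reads $y^2=u(x)$.

The Gaussian log-likelihood ratio of $\gamma_c$ to $\gamma_b$ is
$\frac12\sum_{a\ge1}\int_b^c(l_a-x_a^2)=\frac12\int_b^c(u-d)$. This series converges under
both measures, so
\begin{equation}
\frac{d\gamma_c}{d\gamma_b}=\sqrt{\frac{\Phi(c)}{\Phi(b)}}\;e^{(c-b)u/2}.
\label{RN}
\end{equation}
The measure $\nu=\Phi(b)^{-1/2}e^{-bu/2}\gamma_b$ is therefore independent of $b$. If
$f_b$ is the density of $u_b$, then under $\nu$ the variable $u$ has density
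$\zeta(u)=\Phi(b)^{-1/2}e^{-bu/2}f_b(u)$. By (i), $\zeta$ is continuous and positive, and
it is bounded on $u\ge0$. The constant in Theorem~\ref{T1} is
\begin{equation}
\kappa=\EE\,\zeta(0)^{-2}=\EE\big[\Phi(1)/f_1(0)^2\big].
\label{kappa}
\end{equation}

Substitute $u=y^2$ in Eq.~\eqref{cyl} and apply Eq.~\eqref{RN}. For every $G\ge0$ that is
even in $y$, we get
\begin{equation}
\Pi[G]=\frac{\E\big[\rho_s\,G(\sqrt{u_s},x(s))\big]}{\E\rho_s},\qquad
\rho_s=s^{1/4}u_s^{-1/2}\,\mathbf 1_{\{u_s>0\}} .
\label{rep}
\end{equation}
The density of $l_1\xi_1^2+l_2\xi_2^2$ is at most $1/(2\sqrt{l_1l_2})$. Hence
$f_s\le(s+\Lambda)/2$, and $\rho_s\in L^k(\Pb)$ for all $k<2$.

\section{Relaxation bounds}

In this section $\omega$ and $s$ are fixed. The first lemma controls all modes other than
the top one.

\begin{lemma}\label{L2}
If $\psi$ is odd in $x_a$ for some $a\ge1$, then
\begin{equation}
\cE(\psi)\ge\max\Big\{\frac{e_a+s}4,\ \frac1{128\Lambda}\Big\}\,\|\psi\|^2 .
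\label{fast}
\end{equation}
If $\psi$ is odd in $y$, then
\begin{equation}
\|\psi\|^2\le\cE(\psi)+d(s+1)_+\,\Pi\Big[\frac{\psi^2}{y^2+M_{s+1}}\Big].
\label{lyap}
\end{equation}
Moreover $\|x_a\|^2\le\|y\|^2\le C\Lambda\sqrt{1+s}$ for all $a$.
\end{lemma}

\begin{proof}
We use the standard ground state substitution. Let $\cL$ be the weighted Laplacian of a
smooth density on a sphere. If $\psi/h$ is smooth, integration by parts gives
\[
\int|\nabla\psi|^2=\int\psi^2\,\frac{-\cL h}h+\int h^2|\nabla(\psi/h)|^2
\ge\int\psi^2\,\frac{-\cL h}h .
\]

Fix $b>s$ and a test function $\psi$ odd in $x_a$, where $a\ge0$. Take $m$ large. On each
sphere centered at the origin, the density \eqref{cyl} is proportional to its Gaussian
factor. On functions that are homogeneous of degree zero, $\cL$ then acts as
$\sum_{k\le m}(\partial_k^2-l_k^{-1}x_k\partial_k)$. Choose $h=x_a\cM_m^{-1/2}$ with
$\cM_m=\sum_{k=0}^ml_kx_k^2$. Differentiation gives
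\[
\frac{-\cL h}h=\frac1{l_a}-\frac1{\cM_m}\Big[\sum_{k\le m}(x_k^2-l_k)
+\frac{3\sum_{k\le m}l_k^2x_k^2}{\cM_m}-2l_a\Big].
\]
The middle term in the bracket is at most $3l_0$. By Eq.~\eqref{rep} and H\"older's
inequality, the first term tends to $d(b)-l_0$ in $L^2(\Pi)$. Also
$\cM_m^{-1}\le\cM_4^{-1}\in L^2(\Pi)$, because $(x_0,\dots,x_4)$ has a bounded density.
Letting $m\to\infty$, we obtain
\begin{equation}
\cE(\psi)\ge\Pi\Big[\psi^2\Big(\frac1{l_a}
-\frac{d(b)+2l_0-2l_a}{l_0y^2+M_b}\Big)\Big].
\label{hardy}
\end{equation}
The choice $a=0$, $b=s+1$ gives Eq.~\eqref{lyap}. Applying that inequality to cutoffs of
$\psi=y$ gives $\|y\|^2\le1+d(s+1)_+$.

Now let $a\ge1$ and $\delta=e_a+s$. Write $(y,x_a)=R(\cos\vartheta,\sin\vartheta)$. Given
$R$ and the other coordinates in Eq.~\eqref{cyl}, the angle has density proportional to
$e^{-V}$, where $V=\frac12\delta R^2\sin^2\vartheta$. In particular $\|x_a\|\le\|y\|$. On
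this circle, $h=\sin\vartheta$ gives
\[
-\cL h/h=1+\delta R^2\cos^2\vartheta,
\]
and $h=e^{V/2}$ gives
\[
-\cL h/h=V'^2/4-V''/2\ge\delta R^2\big(\tfrac12-\cos^2\vartheta\big).
\]
Add the two resulting inequalities and use
$|\nabla\psi|^2\ge(\partial_\vartheta\psi)^2/R^2$. This gives
$\cE(\psi)\ge\delta\|\psi\|^2/4$.

Put $\eta=1/(8\Lambda)$. If $\delta\ge\eta/4$, then Eq.~\eqref{fast} is proved. Otherwise
take $b=s+\eta\le1$ in Eq.~\eqref{hardy}. By Eq.~\eqref{smallb} and $1/b\ge l_a$,
\[
d(b)+2l_0-2l_a\le3\Lambda+\frac2\eta-\frac3{\eta+\delta}
\le3\Lambda-\frac2{5\eta}<0 .
\]
Hence $\cE(\psi)\ge\eta\|\psi\|^2$.
\end{proof}

Since $e^{-e_a/8}\le Cl_a(1)^2$, the lemma implies that for $t\ge1$
\begin{equation}
A(t)-A_0(t)\le C\Lambda^2\sqrt{1+s}\;e^{-t/(256\Lambda)} .
\label{rest}
\end{equation}
Both $\Lambda$ and $s$ have all moments. So every moment of $A(t)-A_0(t)$ decays faster
than any power of $t$, and $A(1)$ has all moments.

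For the top mode we join each configuration to the plane $y=0$. The path is
$b\mapsto(\sqrt{u_b},x(b))$ at fixed $\xi$. We have
\[
u_b=u_1+\sum_{a\ge1}\big[l_a(1)-l_a(b)\big]\xi_a^2,\qquad
\frac{du_b}{db}=M_b(x(b))>0 .
\]
Almost surely $u_b\to-\infty$ as $b\to0$, because of the term $a=1$. Also $u_b\to\infty$
as $b\to\infty$, because its mean is $d(b)$ and its variance is at most $2\Lambda$ for
$b\ge1$. For $v\ge0$, let $x^v$ be the unique point $x(b)$ at which $u_b=v^2$.

Along the path $M_c(x(b))$ decreases in $b$, while $M_1(x(b))+u_b$ increases because
$l_a(1)\le1$. Comparing $x^0$ with $x(1)$, whichever of them comes first, gives
\begin{equation}
M_1(x^0)\le Y:=M_1(x(1))+|u_1|,\qquad (\E Y^k)^{1/k}\le C_k\Lambda .
\label{Y}
\end{equation}
We shall also use $M_c\le(1+1/c)M_1$. The next lemma adapts the random path bound of
Berman and Konsowa \cite{BK} to these paths.

\begin{lemma}\label{L3}
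For $y=\sqrt{u_s}>0$ let
\begin{equation}
W=\frac1{2y}\int_0^ydv\int_0^sdc\,\sqrt{\frac{\Phi(c)}{\Phi(s)}}\;
e^{-(s-c)v^2/2}\Big[M_c(x^v)+\frac{v^2}c\Big],
\label{W}
\end{equation}
regarded as a function of the configuration $(\pm y,x(s))$. Then
$\Pi[\psi^2/W]\le\cE(\psi)$ for all $\psi$ odd in $y$.
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to treat test functions. On $\{u>0\}$ let
\[
I(x)=\int_0^s\frac{d\gamma_c}{d\gamma_s}\Big(M_c+\frac uc\Big)dc ,
\]
so that $2yW=\int_0^yI(x^v)\,dv$. Along the path, $v=\sqrt{u_b}$ has derivative
$\dot v=M_b/2v$. The squared speed of the path is
\[
\dot v^2+\frac14\sum_{a\ge1}l_a^2x_a^2\le\dot v^2+\frac{M_b}{4b}
=\dot v\,\frac{M_b+u/b}{2\sqrt u}.
\]
The function $\psi$ vanishes at $v=0$, so the Cauchy-Schwarz inequality gives
\[
\psi(y,x(s))^2\le2yW\int_0^s\mathbf 1_{\{u_b>0\}}
\Big[|\nabla\psi|^2\,\frac{M_b+u/b}{2\sqrt u\,I}\Big](\sqrt{u_b},x(b))\,db .
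\]
Divide by $W$ and average over $\xi$. The point $x(b)$ has law $\gamma_b$. After changing
measure to $\gamma_s$, the integral over $b$ cancels $I$. We are left with
\[
\gamma_s\Big[\frac{\psi^2}{W\sqrt u};\ u>0\Big]\le
\gamma_s\Big[\frac{|\nabla\psi|^2}{\sqrt u};\ u>0\Big],
\]
where both sides were also divided by $y$ before averaging. By Eq.~\eqref{rep} this is
the claim.
\end{proof}

By the monotonicity of $M_1+u$, the bracket in Eq.~\eqref{W} is at most
$(1+1/c)(y^2+M_1(x(s)))$. Since $M_1\le(1+s)M_{s+1}$, Eq.~\eqref{Phi} gives
\[
W\le C\Lambda^3(1+s)\,e^{U(s)}\,(y^2+M_{s+1}).
\]
Combining Lemma~\ref{L3} with Eq.~\eqref{lyap}, we find for all $\psi$ odd in $y$
\begin{equation}
\|\psi\|^2\le\tau_0\,\cE(\psi),\qquad
\tau_0=C\Lambda^4(1+s)^{3/2}e^{U(s)} .
\label{gap}
\end{equation}

\section{Slow samples}

The bound \eqref{gap} loses powers of $s$, which would become powers of $\ln t$. For
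large $s$ the correct time scale is
\[
T(s)=s^{-3/4}\,\Phi(s)^{-1/2}.
\]
Throughout this section $s\ge s_0=C_0\Lambda^2$, where $C_0$ is a large absolute
constant.

The $L^k(\Pb)$ norm of $u_s-d(s)$ is at most $C_k\sqrt\Lambda\le C_ks^{1/4}$. Therefore,
for every $k$,
\begin{equation}
\Pb\big(|u_s-\sqrt s|>\sqrt s/2\big)\le C_ks^{-k}.
\label{conc}
\end{equation}
Outside this event $\frac12\le\rho_s\le2$. The bound on $f_s$ gives
$\E\rho_s^{7/4}\le Cs^2$. H\"older's inequality now gives $\E\rho_s^{3/2}\le C$, and
clearly $\E\rho_s\ge1/C$. By Eq.~\eqref{rep}, norms in $L^k(\Pi)$ are thus bounded by a
constant times norms in $L^{3k}(\Pb)$. The same estimates show that, as $s\to\infty$ at
fixed $\omega$,
\begin{equation}
\rho_s\to1\ \text{ in }L^{3/2}(\Pb),\qquad
\|s^{-1/4}y-\operatorname{sgn}y\|\to0 .
\label{wells}
\end{equation}

In Eq.~\eqref{W} use $M_c(x^v)\le M_c(x^0)$, and estimate the part $c>s/2$ by
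Eqs.~\eqref{Phi} and \eqref{Y}. This gives
\begin{equation}
\sqrt{\Phi(s)}\,W\le\frac1{2y}\int_0^{s/2}\!dc\,\sqrt{\Phi(c)}\int_0^y\!dv\,
e^{-(s-c)v^2/2}\Big[M_c(x^0)+\frac{v^2}c\Big]+C\sqrt\Lambda\,e^{-s/8}(Y+y^2).
\label{W2}
\end{equation}
We first deduce a bound that is uniform in $\omega$, and then the exact limit at fixed
$\omega$.

\begin{lemma}\label{L4}
For all $s\ge s_0$, $\theta>0$ and $k\ge1$,
\[
A_0(\theta T(s))\le C_k\sqrt s\,\min\{1,(\Lambda^5/\theta)^k\}.
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{Phi}, the first term on the right of Eq.~\eqref{W2} is at most
$C\Lambda^4(1+Y)\min\{1,1/(y\sqrt s)\}$. Equations \eqref{Y} and \eqref{conc} then give
$\Pi[W^k]^{1/k}\le C_k\Lambda^5T(s)$ for every $k$. We also have
$\Pi[y^4]^{1/2}\le C\sqrt s$.

We now use the standard argument for weak Poincar\'e inequalities \cite{RW}. Let
$\psi=e^{-tH/2}y$. Then $A_0=\|\psi\|^2$, $A_0'=-\cE(\psi)$ and
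$\Pi[\psi^4]\le\Pi[y^4]$. For any $w>0$, split $\|\psi\|^2$ according to whether
$W\le w$. Lemma~\ref{L3} gives
\[
A_0\le-wA_0'+C\sqrt s\,\Pi(W>w)^{1/2}.
\]
Integrating, $A_0(t)\le C\sqrt s\,[e^{-t/w}+\Pi(W>w)^{1/2}]$. Take $t=\theta T$ and
$w=T\sqrt{\theta\Lambda^5}$, and apply Markov's inequality to $W^{4k}$.
\end{proof}

The next lemma is an Eyring-Kramers law; see Ref.~\cite{BEGK} for the finite dimensional
theory. Here the infinitely many transverse modes keep non-Gaussian fluctuations of order
one at the barrier, and they enter through $\zeta(0)$.

\begin{lemma}\label{L5}
Let $\alpha=\sqrt{8/\pi}\,\zeta(0)$. For almost every $\omega$ and every $\theta>0$,
\[
\lim_{s\to\infty}s^{-1/2}A_0(\theta T(s))=e^{-\alpha\theta}.
\]
\end{lemma}

\begin{proof}
Put $\Delta=\alpha/T(s)$, which tends to zero, and $\sigma=\operatorname{sgn}y$. By
Eq.~\eqref{wells} it suffices to show that the spectral measure of $H/\Delta$ in the
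vector $\sigma$ tends to the unit mass at $1$. This follows if, for every $z>0$,
\begin{equation}
\Pi\big[\sigma\,(z+H/\Delta)^{-1}\sigma\big]
=\sup_\psi\Big\{2\Pi[\sigma\psi]-z\|\psi\|^2-\frac{\cE(\psi)}\Delta\Big\}
\longrightarrow\frac1{1+z}.
\label{res}
\end{equation}

\emph{Lower bound.} Let $\phi(y)=\sqrt{2s/\pi}\int_0^ye^{-sv^2/2}dv$. Then
$\|\phi-\sigma\|\to0$. By Eq.~\eqref{rep} the density of $y$ is
$s^{1/4}\sqrt{\Phi(s)}\,e^{sy^2/2}\zeta(y^2)/\E\rho_s$. Hence
\begin{equation}
\cE(\phi)=\frac{2s}\pi\,\frac{s^{1/4}\sqrt{\Phi(s)}}{\E\rho_s}
\int_{-\infty}^\infty e^{-sy^2/2}\zeta(y^2)\,dy\sim\Delta .
\label{trial}
\end{equation}
The choice $\psi=\phi/(1+z)$ gives the lower bound in Eq.~\eqref{res}.

\emph{Reduction of the upper bound.} The maximizer $(z+H/\Delta)^{-1}\sigma$ is odd in
$y$ and bounded by $1/z$. By approximation and smooth truncation, there are odd test
functions $\psi_s$ with $|\psi_s|\le2/z$ that attain the supremum up to $o(1)$. They
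satisfy $\cE(\psi_s)=O(\Delta)$.

Let $\Psi_s(\xi)=\psi_s(\sqrt{(u_s)_+},x(s))$. Take any sequence $s\to\infty$ along which
$\Psi_s$ has a weak limit $\Psi$ in $L^2(\Pb)$. By Eq.~\eqref{wells},
$\Pi[\sigma\psi_s]\to\mu:=\E\Psi$, and so $\liminf\|\psi_s\|^2\ge\mu^2$. We shall prove
\begin{equation}
\liminf\cE(\psi_s)/\Delta\ge\mu^2 .
\label{liminf}
\end{equation}
The upper bound then follows from $2\mu-(1+z)\mu^2\le1/(1+z)$.

\emph{The limit $\Psi$ is constant.} Let $G$ be a smooth, compactly supported function of
$\xi_1,\dots,\xi_m$, and let $a\le m$. Let $\chi_s=\chi(u_s/\sqrt s)$, where $\chi$ is
smooth, supported in $(\frac12,\frac32)$ and equal to one near $1$. Gaussian integration
by parts gives
\[
\E\big[\Psi_s\chi_s(\xi_aG-\partial_{\xi_a}G)\big]
=\E\big[G\,\partial_{\xi_a}(\Psi_s\chi_s)\big].
\]
Here $\partial_{\xi_a}u_s=-2l_a(s)\xi_a$ and
$\partial_{\xi_a}\Psi_s=\sqrt{l_a(s)}\,\partial_a\psi_s-l_a(s)\xi_ay^{-1}\partial_y\psi_s$.
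On the support of $G\chi_s$, the variable $\xi_a$ is bounded, $y\ge1$ and
$\rho_s\ge\frac12$. The right side is therefore
$O(\cE(\psi_s)^{1/2}+s^{-3/2})$, which tends to zero.

Since $\chi_s\to1$ in probability, $\E[\Psi(\xi_aG-\partial_{\xi_a}G)]=0$. Thus
$\E[\Psi\,|\,\xi_1,\dots,\xi_m]$ has zero distributional gradient for every $m$. By
martingale convergence, $\Psi=\mu$ almost surely.

\emph{The cost of crossing.} Let $j(x)=\int_0^\infty\sqrt{\Phi(c)}\,M_c(x)\,dc$, which is
finite by Eq.~\eqref{Phi}. In Eq.~\eqref{W2} extend the $v$ integral to infinity. The term
$M_c(x^0)$ acquires the factor $\sqrt{\pi/(2(s-c))}$, and the term $v^2/c$ contributes
$O(s^{-3/2})/c$. By dominated convergence in $c$, and since $y/s^{1/4}\to1$,
\[
\Delta W\le\zeta(0)\,j(x^0)+o(1)\qquad\text{in $\Pb$-probability}.
\]
Note that $x^0$ does not depend on $s$.

For $B<\infty$ put $k_\infty=\min\{B,1/(\zeta(0)j(x^0))\}$ and
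$k_s=\min\{k_\infty,\rho_s/(\Delta W)\}$, with $k_s=0$ if $u_s\le0$. Then
$k_s\to k_\infty$ in $L^2(\Pb)$. By Lemma~\ref{L3},
\[
\frac{\cE(\psi_s)}\Delta\,\E\rho_s\ge\E[\Psi_s^2k_s]
\ge\E\big[(2\mu\Psi_s-\mu^2)k_s\big]\longrightarrow\mu^2\,\E k_\infty .
\]
Letting $B\to\infty$, we see that Eq.~\eqref{liminf} follows from
\begin{equation}
\E\big[1/j(x^0)\big]\ge\zeta(0).
\label{flux}
\end{equation}

To prove this, note that $j(x(b))\ge j(x^0)$ when $u_b<0$, and recall that
$du_b=M_b\,db$. For $\epsilon>0$,
\begin{align*}
\epsilon\,\E\frac1{j(x^0)}
&\ge\int_0^\infty\gamma_b\Big[\frac{M_b}j;\ -\epsilon<u<0\Big]db\\
&\ge\nu\Big[\frac1j\int_0^\infty\sqrt{\Phi(b)}\,e^{-b\epsilon/2}M_b\,db;\
-\epsilon<u<0\Big]\\
&\ge\frac{\int_0^\infty\sqrt{\Phi(b)}\,e^{-b\epsilon/2}db}
{\int_0^\infty\sqrt{\Phi(b)}\,db}\int_{-\epsilon}^0\zeta(u)\,du .
\end{align*}
The last step is Chebyshev's integral inequality, since at fixed $x$ both $M_b$ and
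$e^{-b\epsilon/2}$ decrease in $b$. Dividing by $\epsilon$ and letting $\epsilon\to0$
proves Eq.~\eqref{flux}.
\end{proof}

\section{The disorder average}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Eq.~\eqref{rest} we may replace $A$ by $A_0$. By Lemma~\ref{L1},
\[
\EE A_0(t)^p=\EE\int_0^\infty\Phi(s)\,A_0(t)^p\,ds ,
\]
where the remaining average is over $\omega$.

\emph{The range $s\le s_0$.} Equation \eqref{gap} and Lemma~\ref{L2} give
$A_0(t)\le C\Lambda^2e^{-w}$, where $w=te^{-U(s)}/(C\Lambda^7)$. Also
$\Phi\le C\Lambda e^{-2U}\le C\Lambda^{15}w^2/t^2$, and $U\le C\Lambda^3$ in this range.
Hence
\[
\int_0^{s_0}\Phi A_0^p\,ds\le C_p\,\Lambda^{17+2p}\,t^{-2}
\exp\big(-\tfrac p2\,te^{-C\Lambda^3}\big).
\]
Split the average according to whether $C\Lambda^3\le\frac12\ln t$. Since $\Lambda$ has
all moments, the result is $O(t^{-2}(\ln t)^{-k})$ for every $k$, which is negligible.

\emph{The range $s>s_0$.} Here $(\ln T)'=d(s)/2-3/(4s)$ lies between $\sqrt s/4$ and
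$\sqrt s$. Equations \eqref{Lambda} and \eqref{Phi} give
$1\le s^{3/2}/C\le\ln T(s)\le Cs^{3/2}$. At fixed $\omega$ we have
$(\ln T)'\sim\sqrt s/2$ and $\ln T\sim s^{3/2}/3$.

Change variable to $\theta=t/T(s)$. Since $\Phi(s)=s^{-3/2}\theta^2/t^2$, the random
function $\Phi$ drops out. With $\ell=(3\ln t)^{2/3}$,
\begin{equation}
t^2\ell^{\,2-p/2}\int_{s_0}^\infty\Phi A_0(t)^p\,ds
=\int_0^{t/T(s_0)}\Big(\frac s\ell\Big)^{p/2-2}\frac{\sqrt s}{(\ln T)'}
\Big(\frac{A_0(\theta T(s))}{\sqrt s}\Big)^p\theta\,d\theta .
\label{change}
\end{equation}
At fixed $\omega$ and $\theta$ we have $s/\ell\to1$ as $t\to\infty$. By Lemma~\ref{L5} the
integrand tends to $2\theta e^{-p\alpha\theta}$.

Since $\ln T=\ln t-\ln\theta$, both $s/\ell$ and $\ell/s$ are at most $C(1+|\ln\theta|)$
for $t\ge e$. By Lemma~\ref{L4} the integrand is therefore at most
\[
C_p\,(1+|\ln\theta|)^{2+p}\,\theta\,\min\{1,(\Lambda^5/\theta)^3\}.
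\]
The integral of this bound over $\theta>0$ is at most $C_p\Lambda^{11}$, which has finite
mean. By dominated convergence in $(\omega,\theta)$, the average of Eq.~\eqref{change}
tends to
\[
\EE\,\frac2{p^2\alpha^2}=\frac{\pi\kappa}{4p^2},
\]
and this limit is finite. It is positive because $\zeta(0)<\infty$. This proves
Eq.~\eqref{moments}, and the case $p=1$ gives Eq.~\eqref{main}.

For Eq.~\eqref{prob}, replace $(A_0/\sqrt\ell)^p$ by the indicator of
$A_0/\sqrt\ell>r$. The indicator is at most $A_0/(r\sqrt\ell)$, so the bounds for $p=1$
still apply. The limit is now
\[
\EE\int_0^{|\ln r|/\alpha}2\theta\,d\theta=\frac{\pi\kappa(\ln r)^2}8 .
\]
This is continuous in $r$, so Eq.~\eqref{rest} again lets us pass from $A_0$ to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The function $A$ is the Laplace transform of a nonzero positive measure. Let $1/\tau$ be
the bottom of its support, so that $t^{-1}\ln A(t)\to-1/\tau$. Equations \eqref{fast} and
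\eqref{gap} give $\tau\le C\tau_0<\infty$. For $p<2$, Eq.~\eqref{Phi} gives
\[
\EE\tau^p\le C_p\,\EE\Big[\Lambda^{4p+1}\int_0^\infty(1+s)^{3p/2}
e^{-(2-p)U(s)}ds\Big]<\infty .
\]

Suppose that $\EE\tau^p<\infty$ for some $p>2$, and choose $2<p'<p$. For $t\ge2$,
\[
A(t)\le A(1)e^{-(t-1)/\tau}\le C_{p'}A(1)(\tau/t)^{p'}.
\]
Since $A(1)$ has all moments, H\"older's inequality gives $\EE A(t)=O(t^{-p'})$. This
contradicts Theorem~\ref{T1}.
\end{proof}

\section{Metropolis updates}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $-H_N$ be $N^{2/3}$ times the generator, and let $y_N=N^{-1/3}\mathbf v\cdot S$.
Expand $S$ in the eigenbasis of the coupling matrix. By reversibility every term in the
autocorrelation is nonnegative, so
\[
N^{1/3}q_J(N^{2/3}t)\ge\big\langle(e^{-tH_N/2}y_N)^2\big\rangle .
\]

Take a Skorokhod representation of (iv) along a subsequence, and let $\phi$ be the function
in Eq.~\eqref{trial}. A flip of spin $i$ changes $y_N$ by $\pm2N^{-1/3}\mathbf v_i$. The
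rates are at most one, so
$\langle\phi H_N\phi\rangle\le2\langle\phi'(y_N)^2\rangle+o(1)$, which tends to
$2\cE(\phi)$. Jensen's inequality for the spectral measure of $\phi$, together with the
triangle inequality, gives
\[
\liminf_NN^{1/3}q_J(N^{2/3}t)\ge\Gamma(t):=
\Big(s^{1/4}\|\phi\|\,e^{-t\cE(\phi)/\|\phi\|^2}-\|y-s^{1/4}\phi\|\Big)_+^2 .
\]
By Fatou's lemma, the lower limit of the mean is at least $\EE\Gamma(t)$.

Equations \eqref{wells} and \eqref{trial} give
$s^{-1/2}\Gamma(\theta T(s))\to e^{-2\alpha\theta}$. Apply Fatou's lemma to
Eq.~\eqref{change}, with $p=1$ and with $\Gamma$ in place of $A_0$. This gives
\[
\liminf_{t\to\infty}3t^2\ln t\ \EE\Gamma(t)\ge\EE\frac1{2\alpha^2}
=\frac{\pi\kappa}{16}.\qedhere
\]
\end{proof}

\section{Related models}

Below $T_g$, the barrier of the spherical SK model is known to be set by the top
eigenvalue spacing \cite{RM}. Slow samples of the Ising model in the ordered phase were
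studied numerically in Ref.~\cite{Billoire}. For a planted eigenvalue at a macroscopic
distance from the bulk, the exponential order of the spherical mixing time was found in
Ref.~\cite{GGY}. In our setting the isolated eigenvalue is a spontaneous edge fluctuation,
and the tail of $F$ comes from weighing its probability against its lifetime.

An algebraic tail also arises from the disorder average in the zero temperature quench of
the spherical model \cite{FPS}. There it is due to samples with a very small top spacing.
For the equilibrium dynamics at $T_g$, Eqs.~\eqref{fast} and \eqref{gap} show that the
relaxation time stays bounded as $s\to0$. The slow samples are those with a very large
spacing.

\section{Conclusion}

In the critical scaling limit of the SK model, almost every sample relaxes exponentially,
while the disorder average decays as $1/(t^2\ln t)$. Neither is a stretched exponential.
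The exponent $1/3$ of Ref.~\cite{BC} can describe a finite time window, but it is not the
asymptotic law expected from the percolation scenario.

By Eq.~\eqref{prob}, the average at time $t$ is carried by a fraction of order
$t^{-2}(\ln t)^{-4/3}$ of the samples. By Eq.~\eqref{moments}, the relative variance grows
as $t^2(\ln t)^{4/3}$. A simulation with a fixed number of samples will therefore see the
tail only through isolated outliers, and at longer times will miss it.

These results take $N\to\infty$ before $t\to\infty$. We have not proved that the cutoff
$B$ in Eq.~\eqref{Fdef} can be removed before taking $N\to\infty$; without it we obtain
the lower bounds stated in the Introduction. The constant $\kappa$ is given as an average
over the GOE edge and has not been evaluated numerically.

\end{document}
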